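\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremS}{Theorem}
\renewcommand{\thetheoremS}{\Alph{theoremS}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\tG}{\widetilde G}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\kap}{\varkappa}

\begin{document}

\title[Engel words on $\PSL(2,q)$]{A Short Proof of the Surjectivity of Engel Words on $\PSL(2,q)$}
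\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandman, Garion and Grunewald proved that, for $q\ge q_0(n)$, every
element of $\SL(2,q)\setminus\{-id\}$ is a value of the $n$-th Engel
word. We give a short proof of this theorem. It treats all
characteristics and all conjugacy classes together, and it does not
use the trace map.

The idea is to choose a family of pairs of matrices along which the
Engel word degenerates to a product of two elementary matrices. The
Weil inequality for one plane curve then finishes the proof.

By a separate argument we also recover, and slightly improve, the
known estimate for $q_0(n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Word maps and Engel words}

An element $w$ of the free group on $x,y$ defines, by substitution, a
\emph{word map} $G\times G\to G$ on any group $G$. Its image is
denoted by $w(G)$. For the commutator $[x,y]=xyx^{-1}y^{-1}$ this map
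is onto whenever $G$ is a finite non-abelian simple group. This was
Ore's Conjecture, whose proof was completed by Liebeck, O'Brien,
Shalev and Tiep \cite{LOST}. Shalev conjectured (see
\cite[\S1]{BGG}) that the same holds for the following iterated
commutators.

\begin{defn}
The \emph{Engel words} are given by $e_0(x,y)=x$ and
$e_{n+1}(x,y)=[e_n(x,y),y]$.
\end{defn}

\subsection{Engel words in $\SL(2,q)$ and $\PSL(2,q)$}

In $\SL(2,q)$ the element $-id$ is an Engel value for some pairs
$(n,q)$ and not for others \cite[\S4]{BGG}, so it is set aside.

\begin{defn}
A word $w$ is \emph{almost surjective} on $\SL(2,q)$ if
$w(\SL(2,q))$ contains $\SL(2,q)\setminus\{-id\}$.
\end{defn}

Since $id$ is a value of every word, such a word is surjective on
$\PSL(2,q)$. Our aim is a simple proof of the main theorem of
\cite{BGG}.

\begin{theoremS}[Bandman, Garion, Grunewald]\label{thm.engel}
For each $n\ge1$ there is a number $q_0(n)$ such that, for all prime
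powers $q\ge q_0(n)$, the word $e_n$ is almost surjective on
$\SL(2,q)$, and hence surjective on $\PSL(2,q)$.
\end{theoremS}

Our proof gives $q_0(n)=(2n+1)^4\,16^n$. A second part of the
analysis in \cite[\S5]{BGG} shows that for $n\ge4$ it is enough to
have $q>2^{2n+1}(n-2)^2$. We also give a short proof of the following
estimate, which is smaller than that one for every $n\ge4$.

\begin{theoremS}\label{thm.bound}
In Theorem~\ref{thm.engel} one may take
$q_0(n)=\bigl((n-2)2^n+4\bigr)^2$.
\end{theoremS}

\subsection{The method and earlier work}

The proof in \cite{BGG} passes from a pair of matrices to the traces
of $x$, $xy$ and $y$. It determines which triples of traces come from
commutators, finds the quadratic recursion satisfied by $\tr(e_n)$,
and studies a curve cut out by quadrics in a projective space whose
dimension grows with $n$. Even $q$ and the traces $\pm2$ need
arguments of their own.

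We use only one property of $e_n$: when it is written in the
conjugates $x_i=y^ixy^{-i}$, each of $x_0$ and $x_n$ occurs exactly
once. We choose $x,y$ depending on two parameters $s,\la$ so that at
$\la=0$ all the intermediate $x_i$ become the identity. What is left
of $e_n$ has trace $2\pm s$ and is never scalar. These two facts
replace all the steps listed above.

Several ingredients are borrowed. As in \cite{BGG}, we apply the Weil
inequality to a component of a level curve of the trace, and this
component is defined over $\BF_q$ because it contains a smooth
rational point. Rewriting a word in the $x_i$ goes back to Magnus
\cite{Ma}, and the condition that the extreme letters occur once is
familiar from Brown's work on one-relator groups \cite{Br}. Bandman
and Zarhin \cite{BZ} used the single occurrence of the top letter to
show that $e_n$ lies outside the second derived subgroup. Products of
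upper and lower unipotent elements are central to the work of Ellers
and Gordeev on Ore's Conjecture \cite{EG}. We have not found the
degeneration of Lemma~\ref{degenerate} in the literature.

Among later results, the criterion of Bandman and Kunyavskii
\cite{BK} applies to general words, but it leaves out a bounded set
of traces and so does not give Theorem~\ref{thm.engel}. By the
examples of Jambor, Liebeck and O'Brien \cite{JLO}, such exceptional
traces can really be missed. Roy and Singh \cite{RS} recently
extended Theorem~\ref{thm.engel} to local rings, taking it as their
starting point.

\subsection{Notation and layout}

We write:
\begin{itemize}
\item $\tG=\SL(2,q)$, and $\ov\BF_q$ for an algebraic closure of $\BF_q$;
\item $U(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix}$ and
      $L(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix}$;
\item $x_i=y^ixy^{-i}$;
\item $f^{(m)}$ for the $m$-fold iterate of a polynomial $f$.
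\end{itemize}

Sections~\ref{sect.deg} and~\ref{main} contain the whole proof of
Theorem~\ref{thm.engel}. Section~\ref{sect.bound} is needed only for
Theorem~\ref{thm.bound}. Section~\ref{last} treats other words.

\section{A degeneration of Engel words}\label{sect.deg}

Fix $n\ge1$ and put $D=(2n+1)2^n$ and $\ep=(-1)^n$.

\begin{lemma}\label{letters}
The word $e_n$ is a product of $2^n$ factors $x_i^{\pm1}$ with
$0\le i\le n$. The first factor is $x_0$, one factor is $x_n^{\ep}$,
and all the others have $0<i<n$.
\end{lemma}

\begin{proof}
We have $e_1=x_0x_1^{-1}$ and $e_{n+1}=e_n\cdot(ye_ny^{-1})^{-1}$.
Conjugation by $y$ raises every index by one, so the claim follows by
induction.
\end{proof}

Let $s,\la$ be variables, and take
\begin{equation}\label{pair}
x=U(s)\,L(\la^{2n}),\qquad y=\diag(\la,\la^{-1}).
\end{equation}

\begin{lemma}\label{degenerate}
For the pair \eqref{pair}, the entries of $M(s,\la)=e_n(x,y)$ are
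polynomials in $\BZ[s,\la]$ of degree at most $D$, and
\[
M(s,0)=\begin{pmatrix}1+\ep s&s\\ \ep&1\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Conjugation by $y$ sends $U(b)$ to $U(\la^2b)$ and $L(b)$ to
$L(\la^{-2}b)$. Hence
\[
x_i=U(\la^{2i}s)\,L(\la^{2(n-i)}).
\]
For $0\le i\le n$ the entries of $x_i^{\pm1}$ are therefore
polynomials of degree at most $2n+1$. At $\la=0$ the matrix $x_0$
becomes $U(s)$, the matrix $x_n$ becomes $L(1)$, and $x_i$ becomes
$id$ for $0<i<n$. Lemma~\ref{letters} now gives the degree bound and
$M(s,0)=U(s)L(\ep)$.
\end{proof}

\section{Engel words in $\SL(2,q)$ for large $q$}\label{main}

We need the Weil inequality in its form for possibly singular curves
\cite{AP,LY}: an absolutely irreducible projective plane curve $C$ of
degree $d$ over $\BF_q$ satisfies
\begin{equation}\label{weil}
|C(\BF_q)|\ge q+1-(d-1)(d-2)\sqrt q .
\end{equation}
We also need a standard reduction.

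\begin{lemma}\label{conj}
If for every $a\in\BF_q$ the set $w(\tG)$ contains a non-scalar
matrix of trace $a$, then $w$ is almost surjective on $\tG$.
\end{lemma}

\begin{proof}
Every non-scalar element of $\tG$ with trace $a$ is conjugate in
$\GL(2,q)$ to the companion matrix of $X^2-aX+1$. The set $w(\tG)$ is
stable under this conjugation, since $\tG$ is normal in $\GL(2,q)$.
It also contains $id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.engel}]
Let $q\ge D^4$ and $a\in\BF_q$. In $\BF_q[s,\la]$, let $P=\tr M-a$
and let $R$ be the lower left entry of $M$. By
Lemma~\ref{degenerate},
\[
P(s,0)=\ep s+2-a,\qquad R(s,0)=\ep .
\]

Factor $P$ into irreducible polynomials over $\ov\BF_q$. Since
$P(s,0)$ has degree one, exactly one factor $Q$ is non-constant on
the line $\la=0$. Scale it so that $Q(s,0)$ is monic. The Frobenius
automorphism, acting on coefficients, sends $Q$ to an irreducible
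factor of $P$ with the same two properties, so it fixes $Q$. Thus
$Q=0$ is an absolutely irreducible curve over $\BF_q$, of some degree
$d\le D$.

As $Q(s,0)$ is non-constant, $Q$ divides neither $\la$ nor $R$. By
B\'ezout's Theorem, the curve has at most $d(D+1)$ affine points with
$\la R=0$, and at most $d$ points at infinity. Since
$\sqrt q\ge D^2$,
\[
q+1-(D-1)(D-2)\sqrt q>D^2(3D-2)>D(D+2).
\]
So \eqref{weil} provides a point $(s,\la)\in\BF_q^2$ with $P=0$,
$\la\ne0$ and $R\ne0$. At this point the matrices \eqref{pair} lie in
$\tG$, and $e_n(x,y)$ is non-scalar of trace $a$. Lemma~\ref{conj}
completes the proof.
\end{proof}

\section{A sharper estimate for $q_0(n)$}\label{sect.bound}

A better bound requires the genus of the curve in place of its
degree. Here we follow \cite[\S5]{BGG} in using the polynomial
\[
f_t(Z)=Z(Z-\kap),\qquad \kap=t^2-4,
\]
and we arrive at the same bound for the genus. We obtain the
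recursion from one matrix product, and the genus from one derivative,
in every characteristic.

\begin{lemma}\label{recursion}
Let $t,z\in\BF_q$ with $t\ne0,\pm2$, and suppose that
$c=f_t^{(n-1)}(z)$ is nonzero. Then $e_n(\tG)$ contains a non-scalar
matrix of trace $2+c$.
\end{lemma}

\begin{proof}
Write $t=\la+\la^{-1}$ with $\la\in\BF_{q^2}$, so that $\la^4\ne1$,
and let $y=\diag(\la,\la^{-1})$. For
$x=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in\SL(2,q^2)$
we have
\begin{equation}\label{comm}
[x,y]=\begin{pmatrix}
1+\beta\gamma(1-\la^{-2})&\alpha\beta(1-\la^2)\\
\gamma\delta(1-\la^{-2})&1+\beta\gamma(1-\la^2)
\end{pmatrix}.
\end{equation}
Put $h(x)=-\kap\beta\gamma$. The sum and the product of $1-\la^2$ and
$1-\la^{-2}$ both equal $-\kap$, and $\alpha\delta=1+\beta\gamma$.
Therefore
\[
\tr[x,y]=2+h(x),\qquad h([x,y])=f_t(h(x)).
\]
Also, if $h(x)\ne0$ then the diagonal entries in \eqref{comm} are
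different. Hence $h(x)=z$ implies that $h(e_{n-1}(x,y))=c$, and that
$e_n(x,y)$ is non-scalar of trace $2+c$.

It remains to choose $x$ with $\beta\gamma=b$, where $b=-z/\kap$. If
$\la\in\BF_q$, take $x=U(b)L(1)$. Otherwise $\la^q=\la^{-1}$. The
norm $\BF_{q^2}\to\BF_q$ is onto, so we can take
\[
x=\begin{pmatrix}\alpha&\beta\\ \beta^q&\alpha^q\end{pmatrix},
\qquad \alpha^{q+1}=1+b,\quad \beta^{q+1}=b .
\]
Both $x$ and $y$ preserve the $\BF_q$-plane of columns $(v,v^q)^T$,
$v\in\BF_{q^2}$. The columns with $v=1$ and $v=\la$ form a basis of
this plane, and also a basis of $\BF_{q^2}^2$ over $\BF_{q^2}$. In
this basis $x$ and $y$ lie in $\tG$.
\end{proof}

We recall three facts on function fields. Let $K=\BF_q(t,\zeta)$ be a
separable extension of degree $d$ of the rational function field
$\BF_q(t)$. Assume that $\BF_q$ is algebraically closed in $K$, and
that the minimal polynomial $\varphi$ of $\zeta$ has coefficients in
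$\BF_q[t]$. Let $g$ be the genus of $K$, and let $\Delta$ be the
different of $K/\BF_q(t)$.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item $2g-2=-2d+\deg\Delta$, and only ramified places occur in
$\Delta$ \cite[3.4.14, 3.5.1]{St}.
\item At a place where $t$ is finite, the multiplicity of $\Delta$ is
at most the order of vanishing of $\varphi'(\zeta)$
\cite[3.5.10]{St}.
\item $K$ has at least $q+1-2g\sqrt q$ places of degree one
\cite[5.2.3]{St}.
\end{enumerate}

\begin{lemma}\label{genus}
If $\sqrt q\ge(n-2)2^n+4$, then for each $c\in\BF_q$ the equation
$f_t^{(n-1)}(z)=c$ has a solution $t,z\in\BF_q$ with $t\ne0,\pm2$.
\end{lemma}

\begin{proof}
Regard $t$ as a variable. Put $m=n-1$,
$\Phi(Z)=f_t^{(m)}(Z)-c$, $\CO=\BF_q[[1/t]]$ and
$\Omega=\BF_q((1/t))$.

If $b\in\kap\CO$, then $f_t(Z)=b$ has two distinct roots in
$\kap\CO$. Indeed, for $Z=\kap W$ the equation reads
$W(W-1)=b/\kap^2$, the right side vanishes modulo $1/t$, and Hensel's
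Lemma applies. Starting from $b=c$ and repeating this $m$ times, we
find that $\Phi$ has $2^m$ distinct roots in $\Omega$. Each root
$\zeta$ satisfies $f_t^{(i)}(\zeta)\in\kap\CO$ for $0\le i\le m$.

Fix a root $\zeta$ and let $K=\BF_q(t,\zeta)$. This is a separable
extension of $\BF_q(t)$ of degree $d\le2^m$. Since $K\subset\Omega$,
the field $\BF_q$ is algebraically closed in $K$. Since $\Phi$ splits
in $\Omega$, the place $t=\infty$ splits into $d$ unramified places
of degree one, given by the embeddings of $K$ in $\Omega$. The
nonzero function
\[
\Phi'(\zeta)=\prod_{i=0}^{m-1}\bigl(2f_t^{(i)}(\zeta)-\kap\bigr)
\]
has a pole of order at most $2m$ at each of these places, and no
other poles. So its divisor of zeros has degree at most $2md$. As
$\Phi$ is monic, Gauss's Lemma shows that $\varphi$ divides $\Phi$ in
$\BF_q[t][Z]$, and then $\varphi'(\zeta)$ divides $\Phi'(\zeta)$ in
$\BF_q[t,\zeta]$. By (i) and (ii),
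\[
2g\le2(m-1)d+2\le(n-2)2^n+2\le\sqrt q-2 .
\]
(For $m=0$ the middle inequality holds because $d=1$.)

Our hypothesis implies $\sqrt q\ge2^n$. By (iii), the number of
places of degree one is at least $2\sqrt q+1>2^{n+1}\ge4d$. At most
$4d$ places lie over $t=0,\pm2,\infty$. The values of $t$ and $\zeta$
at any other place of degree one give the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bound}]
Lemmas~\ref{genus} and~\ref{recursion} give a non-scalar value of
$e_n$ with any trace $a\ne2$. For $a=2$ we argue as in
\cite[\S3]{BGG}. Since $q\ge4$, there is $\la\in\BF_q^*$ with
$\la^2\ne1$, and \eqref{comm} gives
\[
e_n\bigl(U(1),\diag(\la,\la^{-1})\bigr)=U\bigl((1-\la^2)^n\bigr)\ne id .
\]
Now apply Lemma~\ref{conj}.
\end{proof}

\section{Concluding remarks}\label{last}

The proof of Theorem~\ref{thm.engel} uses nothing about $e_n$ beyond
Lemma~\ref{letters}, so it applies to many other words.

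\begin{prop}
Let $n\ge1$, and let $w$ be a product of $\ell$ factors $x_i^{\pm1}$
with $0\le i\le n$. Suppose that exactly one factor has $i=0$ and
exactly one has $i=n$. Then $w$ is almost surjective on $\SL(2,q)$
for all $q\ge(2n+1)^4\ell^4$.
\end{prop}

\begin{proof}
Let $M=w(x,y)$ for the pair \eqref{pair}. As in
Lemma~\ref{degenerate}, its entries are polynomials of degree at most
$D=(2n+1)\ell$, and $M(s,0)$ is the product of $U(\pm s)$ and
$L(\pm1)$ in some order. In either order the trace is $2\pm s$ and
the lower left entry is $\pm1$. The argument of Section~\ref{main}
applies with this value of $D$.
\end{proof}

The degeneration itself involves only a torus and two opposite
unipotent subgroups, which are present in every Chevalley group. This
suggests the following.

\begin{quest}
Can it be combined with the Gauss decomposition used in \cite{EG} to
prove Shalev's conjecture on Engel words for Chevalley groups of
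fixed rank over large finite fields?
\end{quest}

\end{document}
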